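\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{\bf Theorem}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\ii}{{\rm i}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathcal G}}

\begin{document}

\title{Aperiodic circular motion on hyperelliptic Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dynamical systems obtained from the complex Newton equation $\zeta''=-V'(\zeta)$ when the complex time travels on a circle. For $V=\zeta^5$, Fedorov and G\'omez-Ullate conjectured that every nonsingular trajectory of nonzero energy is periodic. We disprove this. There is an explicit critical value of the modulus of the energy at which uncountably many nonsingular trajectories are aperiodic. At all lower energies, and in an interval of higher ones, all nonsingular trajectories are periodic. The largest period diverges as the critical value is approached from below, which proves another part of the conjecture. Aperiodic trajectories also exist for $\zeta^8$, $\zeta^{10}$ and $\zeta^{12}$. Finally, in every degree $n\ge5$ there is an open set of polynomial potentials whose aperiodic trajectories fill a set of positive measure. The proofs identify the trajectories with boundary walks of plane quasiperiodic graphs.
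\end{abstract}

\noindent{\bf Keywords:} Complex dynamics, hyperelliptic integrals, isochronicity, aperiodic trajectories, quasiperiodic percolation.

\section{Introduction}

A complex ODE whose solutions are single-valued becomes an isochronous system when its independent variable is made to run around a circle. This observation of Calogero \cite{Cal} also gives a way to study irregular motion. If the solutions are branched, a real trajectory is the lift of the circle to a Riemann surface, and it may need many turns to close or may never close. For a three-body model this was analysed in detail in \cite{CGSS,GSSC}. There the branch points project to a circle in the plane of complex time.

Fedorov and G\'omez-Ullate \cite{FG} turned to the inversion of a hyperelliptic integral, whose branch points project to a dense subset of the plane. They described the infinitely sheeted surface in genus 2 and gave an algorithm for travelling on it. For the potential $\zeta^5$ they conjectured that
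\begin{description}
\item{(C1)} at every non-critical energy, each trajectory is periodic or escapes to infinity in finite time;
\item{(C2)} almost all trajectories are periodic;
\item{(C3)} the periods can be arbitrarily large.
\end{description}
Grinevich and Santini \cite{GS} represented the motion for $\zeta^n$ on a pair of regular $n$-gons. Their computations suggest that typical trajectories are periodic for $n=8,10,12$ and that many are not for $n=14,16$. They explained the difference heuristically by comparison with a random walk, which is recurrent when its effective dimension is two. To our knowledge, the existence of an aperiodic nonsingular trajectory has not been proved or disproved in any of these cases.

In this paper we show that (C1) is false and that (C3) is true. We prove (C2) at each energy of an explicit range, which extends beyond the first energy where (C1) fails. Aperiodic trajectories also exist for $n=8,10,12$, the other monomials of effective dimension two. For general polynomial potentials we show that the analogue of (C2) fails in every degree $n\ge5$. In particular, effective dimension two does not force typical trajectories to be periodic.

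The idea is to join the branch points enclosed by the circle into a graph. A Galois conjugation draws this graph in the plane, on a cut-and-project set \cite{BG}, and the trajectories become the boundaries of its faces. Aperiodic motion appears at the percolation threshold.

Several ingredients have precedents. The same graphs underlie the two-disk groups of Hearn, Kretschmer, Rokicki, Streeter and Vergo \cite{H}. They found our two critical radii as numerically supported values for those groups, and they used an irrational rotation of a segment to prove that one of the groups is infinite. The passage from unbounded periods to aperiodic points was carried out for outer billiards, by a different argument, in \cite{BKRT}. The overall picture resembles Novikov's problem on level lines of quasiperiodic functions. In that problem dihedral symmetry confines open lines to a single level \cite{Mal}, while without symmetry they can lie stably in strips \cite{DMN}.

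Section \ref{sec:systems} introduces the systems and states the results. Section \ref{sec:walk} converts the circular motion into a walk. The monomial potentials are treated in Section \ref{sec:plane} and the polynomial ones in Section \ref{sec:poly}. Section \ref{sec:concl} lists what remains open.

\section{The dynamical systems and their critical energies}\label{sec:systems}

Let $V$ be a polynomial of degree $n$. The equation $\zeta''=-V'(\zeta)$ in complex time $\tau$ conserves the energy $E=\frac12\zeta'^2+V(\zeta)$. Fix $\omega>0$ and put
\[
\tau(t)=\tau_0+\frac{e^{\ii\omega t}-1}{\ii\omega},\qquad T=\frac{2\pi}{\omega}.
\]
As a function of the real time $t$, the solution satisfies
\begin{equation}\label{eq:main}
\ddot\zeta-\ii\omega\dot\zeta=-e^{2\ii\omega t}\,V'(\zeta).
\end{equation}
We call a solution \emph{regular} if it is defined for all real $t$. By (\ref{eq:main}), any period of a nonconstant solution is a multiple of $T/2$. For a regular solution we let $m$ be the least positive integer such that $mT$ is a period. We put $m=\infty$ if the solution is aperiodic.

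\subsubsection*{Monomial potentials}

Let $V=\zeta^n$ with $n=k+1\ge5$. The only critical energy is $E=0$. The function $z=e^{2\ii\omega t/(n-2)}\zeta$ satisfies the autonomous equation
\begin{equation}\label{eq:z}
\ddot z-\ii\,\frac{n+2}{n-2}\,\omega\dot z-\frac{2n}{(n-2)^2}\,\omega^2z=-nz^{n-1}.
\end{equation}
The conjecture of \cite{FG} concerns (\ref{eq:z}) with $k=4$. We have
\[
\frac12\Big(\dot z-\frac{2\ii\omega}{n-2}z\Big)^2+z^n=E\,e^{2\ii n\omega t/(n-2)}.
\]
So for $E\ne0$, if $T'$ is a period of $z$, then $2nT'$ is a multiple of $(n-2)T$ and is a period of $\zeta$. It follows that $z$ is periodic exactly when $\zeta$ is, and that its least period lies between $mT/(2n)$ and $(n-2)mT$.

The energy enters only through the dimensionless radius
\begin{equation}\label{eq:r}
r=r(E)=\frac{|E|^{(n-2)/(2n)}}{\omega\,\ell_n},\qquad
\ell_n=\frac{\sqrt2}{n}\,B\Big(\frac12-\frac1n,\frac12\Big),
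\end{equation}
where $B$ is the Beta function. With $\varphi=(1+\sqrt5)/2$, define
\[
\begin{array}{lll}
k=4:& r_c=\sqrt{(7-\sqrt5)/8}\approx0.772,\quad& r_p=1/(2\sin\frac\pi5)\approx0.851,\\[4pt]
k=9:& r_c=\sqrt{(7+\sqrt5)/8}\approx1.074,& r_p=\varphi^2/2\approx1.309.
\end{array}
\]
For $k=7$ and $k=11$ put $r_p=1$. Throughout, $K$ denotes a positive constant that depends only on $n$ and may change from one occurrence to the next.

\begin{thm}\label{thm:1}
Let $k=4$ or $k=9$. Let $E$ be an energy with $0<r(E)<r_p$, and put $\delta=|r(E)-r_c|$.
\begin{description}
\item{(a)} If $r(E)\ne r_c$, every regular solution of energy $E$ is periodic, with $m\le K\delta^{-2}$.
\item{(b)} If $r(E)<r_c$, some regular solution of energy $E$ has $m\ge1/(K\delta)$.
\item{(c)} If $r(E)=r_c$, uncountably many regular solutions of energy $E$ are aperiodic.
\item{(d)} If $k=4$, almost every initial condition of energy $E$ gives a periodic solution, also when $r(E)=r_c$.
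\end{description}
\end{thm}

Thus (C1) fails on the circle $|E|=(\omega\ell_5r_c)^{10/3}$. For the value $\omega=2\pi$ used in \cite{FG} this is $|E|\approx449$, and the theorem covers $|E|$ up to about $621$. By (a) and (d), integration from generic initial data in this range would not reveal the aperiodic solutions.

\begin{thm}\label{thm:2}
Let $k=7$ or $k=11$. There is a number $r_c\in[\frac12,\cos\frac\pi n]$ with the following properties. For $0<r(E)<r_c$ the regular solutions of energy $E$ are periodic with bounded $m$. The largest value of $m$ tends to infinity as $r(E)$ increases to $r_c$. For $r(E)=r_c$ uncountably many regular solutions of energy $E$ are aperiodic.
\end{thm}

\subsubsection*{Polynomial potentials}

For $n\le4$ the solutions are meromorphic in $\tau$, so all regular solutions have $m=1$. In every other degree aperiodic motion occurs stably.

\begin{thm}\label{thm:3}
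For every $n\ge5$ and $\omega>0$ there is a nonempty open set of polynomials $V$ of degree $n$ with the following property. The initial data $(\zeta(0),\dot\zeta(0))\in\C^2$ of the regular aperiodic solutions of (\ref{eq:main}) form a set of positive Lebesgue measure.
\end{thm}

\section{Circular travelling as a walk on the branch points}\label{sec:walk}

In this section $V=\zeta^n$ with $n\ge5$, and $E\neq0$.

\subsection{Tiles}

We use the polygonal model of \cite{GS}. Slit the $\eta$-plane radially from the roots of $\eta^n=E$ to infinity. The Schwarz--Christoffel integral $\int_0^\eta d\eta/\sqrt{2(E-\eta^n)}$ maps the slit plane conformally onto the interior of a regular $n$-gon $P$ with side $\ell_n|E|^{1/n-1/2}$. The roots go to the midpoints of the sides, and infinity goes to the vertices. The inverse function $f$ solves the Newton equation.

We rotate and rescale $\tau$ so that $P$ has a side equal to $1$. Then $\tau(t)$ runs counterclockwise around a circle $C$ of radius (\ref{eq:r}). We write $D$ for the open disc bounded by $C$, and we put
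\[
\theta=\pi-\frac{2\pi}{n},\qquad \rho=e^{\ii\theta},\qquad U=\{\pm\rho^j: j\in\Z\},\qquad\Lambda=\Z[\rho].
\]
Here $\theta$ is the interior angle of $P$, and the sides of $\pm P$ are the vectors of $U$.

A \emph{tile} is a polygon $Q=b\pm P$ together with the solution $f_Q(\tau)=f(\pm(\tau-b))$. Every germ of a solution of energy $E$ comes from a tile. The derivative of $f_Q$ vanishes at the midpoint of each side, so $f_Q$ is even about that midpoint. Its continuation across the side is therefore the tile obtained by a half-turn about the midpoint.

\begin{lem}\label{lem:disc}
The function $f_Q$ is holomorphic in the open circumscribed disc of $Q$. It tends to infinity at the vertices of $Q$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:disc}.} The circular segment cut off by a side lies in the isosceles triangle on that side with base angles $\pi/n$. Since $\pi/n<\theta/2$, this triangle lies, apart from its base, in the interior of the neighbouring tile. \qed

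\subsection{The walk}

\begin{defn}
A \emph{dart} is a pair $(x,e)\in D\times U$, viewed as the segment from $x$ to $x+e$. It is \emph{outgoing} if $x+e\notin D$. The \emph{walk} is the bijection of the set of darts given by
\[
\Phi(x,e)=\begin{cases}(x,\rho e)&\text{if }x+e\notin D,\\ (x+e,-\rho e)&\text{if }x+e\in D.\end{cases}
\]
An orbit of $\Phi$ is \emph{regular} if $x+e\notin C$ for each of its darts.
\end{defn}

In other words, the walker turns counterclockwise about $x$ until it finds a side with both ends in $D$. It follows that side and then resumes turning. An orbit without outgoing darts goes once around a tile and has $n$ darts.

\begin{prop}\label{prop:walk}
\begin{description}
\item{(i)} A regular solution has $m=1$, or else it crosses a side with exactly one end in $D$. The sides of this kind that it crosses are, in order, the outgoing darts of a regular orbit of $\Phi$. Every regular orbit with an outgoing dart arises in this way.
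\item{(ii)} If that orbit has $L\le\infty$ darts, then $L/(K(1+r))\le m\le2L$.
\end{description}
\end{prop}

\noindent\textbf{Proof of Proposition \ref{prop:walk}.} We say that a solution \emph{visits} $Q$ at time $t$ if $\tau(t)\in Q$ and the solution agrees with $f_Q$ near $\tau(t)$. A regular solution visits finitely many tiles in a bounded time.

\emph{Passage through one tile.} Suppose that a visited tile $Q$ has a vertex in $D$. Then $C$ cuts the circumscribed circle of $Q$ at two points. The vertices in $D$ are therefore consecutive. Number them clockwise as $x_0,\dots,x_h$, where $h\le n-2$, and let $x_{-1}$ and $x_{h+1}$ be the adjacent vertices.

Let $A$ be the open arc of $C$ inside the circumscribed disc. By Lemma \ref{lem:disc} the solution equals $f_Q$ along all of $A$. If $x_{-1}$ or $x_{h+1}$ lies on $C$, it is an end of $A$ and the solution is singular. Otherwise $A$ meets each of the sides $S=[x_0,x_{-1}]$ and $S'=[x_h,x_{h+1}]$ exactly once.

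The circle crosses an outgoing dart from right to left. So $A$ enters $Q$ through $S$ and leaves through $S'$. Before meeting $S$ it lies in the segment cut off by $S$, so $S$ comes first. Any other side met along $A$ is a side of $Q$ with no end in $D$. By the definition of $\Phi$,
\[
\Phi^{h+1}(x_0,x_{-1}-x_0)=(x_h,x_{h+1}-x_h),
\]
and the intermediate darts are not outgoing. We can now repeat the argument in the tile beyond $S'$ and, backwards, in the tile before $S$. Conversely, a regular orbit with an outgoing dart determines such a chain of tiles, and hence a solution along the successive arcs.

\emph{The crossings do not accumulate.} Let $y_0,y_1,y_2$ be three successive crossing points of outgoing darts. Let $\beta$ be the angle swept on $C$ from $y_0$ to $y_2$. If one of the chords $y_0y_1$, $y_1y_2$ has length at least $1/2$, then $\beta\ge1/(2r)$.

Suppose that both chords are shorter. Non-adjacent sides of a tile are at distance at least $1$, so each chord joins adjacent sides. Since $\theta$ is obtuse, the common vertex of these sides is within $1/2$ of $y_1$. It is therefore the same vertex $v$ for both chords. The triangles $y_0vy_1$ and $y_1vy_2$ have angle $\theta$ at $v$, so $\angle y_0y_1y_2<4\pi/n\le4\pi/5$. If $\beta<2\pi$, this angle equals $\pi-\beta/2$. Hence in all cases
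\begin{equation}\label{eq:beta}
\beta\ge\min\{2\pi/5,\;1/(2r)\}.
\end{equation}
In particular, the solution given by a regular orbit exists for all $t$.

\emph{Solutions that see no vertex.} Suppose that no tile visited by a regular solution has a vertex in $D$. Then each side that the solution crosses contains a whole chord of $C$. We claim that if it passes from $Q$ to $Q'$ at one end of such a chord, it passes back from $Q'$ to $Q$ on reaching the other end. Indeed, $Q'\cap\overline D$ is bounded by this chord, by arcs of $C$, and by chords with both ends on the arc being travelled. So the claim follows by induction on the number of crossings along that arc. Applying the claim to the chords bounding $Q\cap\overline D$, we see that the solution is back in $Q$ after one turn. Thus $m=1$, and (i) is proved.

\emph{Periods.} Each arc between successive crossings is shorter than a full turn. If $L<\infty$, the solution therefore returns to the same dart after at most $L$ turns. The dart determines the tile, up to the sign of $f_Q$ when $n$ is even. Hence $m\le2L$.

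If $m<\infty$, the sequence of outgoing darts repeats after time $mT$. By (\ref{eq:beta}) there are at most $K(1+r)m$ crossings in this time. Each of them accounts for fewer than $n$ darts. \qed

\subsection{Long periods and aperiodic trajectories}

A limit of long orbits is an infinite orbit, but it might run into branch points. The curvature of $C$ allows us to avoid this.

\begin{prop}\label{prop:limit}
Let $r_i\to r>0$. Suppose that for a disc of radius $r_i$ the walk has an orbit with at least $L_i$ darts, where $L_i\to\infty$. Then at every energy with $r(E)=r$ there are uncountably many regular aperiodic solutions.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{prop:limit}.} Centre all discs at $0$ and regard the orbits as bi-infinite sequences. Let $M$ be the set of termwise limits, along subsequences $i\to\infty$, of arbitrary shifts of these sequences. It is nonempty, compact and shift-invariant.

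Let $(x_j,e_j)_{j\in\Z}$ belong to $M$. Then $x_j\in\overline D$. Each step either has the form $(x,e)\mapsto(x+e,-\rho e)$, or has the form $(x,e)\mapsto(x,\rho e)$ with $x+e\notin D$. The terms are pairwise distinct. Indeed, for fixed $j<j'$ the difference $x_{j'}-x_j$ has only finitely many possible values. A repetition in the limit would therefore occur in the approximating orbits too, contrary to $L_i\to\infty$.

Call $j$ \emph{exceptional} if $x_j$ or $x_j+e_j$ lies on $C$. Each point of $C$ accounts for at most $2|U|$ exceptional indices. Fix $h$. Points attached to indices at distance at most $h$ differ by one of finitely many vectors. A nonzero vector is the difference of at most two pairs of points of $C$. So, with finitely many exceptions, a block of $h$ consecutive indices involves at most one point of $C$. The exceptional indices thus have upper density at most $2|U|/h$ for every $h$. Hence they have density zero.

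Choose a shift-invariant probability measure on $M$. By invariance and bounded convergence, the set of sequences for which $0$ is exceptional has measure zero. So almost every sequence has no exceptional index and is an infinite regular orbit of $\Phi$. The measure has no atoms, because $M$ has no periodic point. There are therefore uncountably many such orbits, and Proposition \ref{prop:walk} applies to each of them. \qed

\section{The percolation threshold}\label{sec:plane}

\subsection{A plane drawing of the graph}

Now let $n=5,8,10$ or $12$. Then $\rho$ has order $N=10,8,5$ or $12$, respectively, and $\Lambda$ is the ring of integers of a quartic cyclotomic field. Let $x\mapsto x^*$ be the automorphism with $\rho^*=e^{2\pi\ii/N}$. It commutes with complex conjugation and is nontrivial on the real quadratic subfield. The pairs $(x,x^*)$ form a lattice in $\C^2$. For $x\ne0$ the norm $|x|^2|x^*|^2$ is a positive integer.

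For $n\neq10$, let $\G$ be the graph with vertex set $\Lambda$ in which $x$ is joined to all the points $x+\rho^j$. For $n=10$, call the residue of $x$ modulo $1-\rho$, an element of $\Z/5$, the \emph{class} of $x$. The vertices of $\G$ are then the points of class $0$ or $1$, and each $x$ of class $0$ is joined to all the points $x+\rho^j$. Any orbit of $\Phi$ can be translated, together with its disc, so that its darts are directed edges of $\G$.

Let $G(D)$ be the subgraph induced on the vertices in $D$. We draw it by placing $x$ at $x^*$ and joining neighbours by unit segments. The drawing is denoted by $G^*(D)$. Its vertices are at mutual distance greater than $1/(2r)$.

\begin{lem}\label{lem:plane}
For $r<r_p$ the drawing $G^*(D)$ is a plane graph. The orbits of $\Phi$ on the darts of $\G$ are the boundary walks of its components.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:plane}.} If a vertex lies inside an edge, two vertices are drawn at distance at most $1/2$. If two edges cross, they are the diagonals of a convex quadrilateral, and one of its angles is at least $\pi/2$. The two sides $a,b$ of this angle satisfy $a^2+b^2\le1$ and form a triangle with one of the edges.

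Let $x\neq0$ be a difference of two vertices, so that $|x|<2r_p$. The number $|x|^2$ is a totally positive quadratic integer. In ${\mathbb Q}(\sqrt5)$ and ${\mathbb Q}(\sqrt3)$ no such integer has norm $2$ or $3$.

Let $n=8$ and $|x^*|^2\le1/2$. The norm is less than $2$, so $|x|^2$ is a unit. Then $|x|^2\ge3+2\sqrt2>4$, which is impossible.

Let $n=10$ and $|x^*|^2\le1/2$. The norm is less than $\varphi^4/2<4$, so $|x|^2$ is a unit and $|x|=\varphi$. By Kronecker's theorem, $x=\pm\rho^j\varphi$. Since $\varphi=-\rho-\rho^{-1}$, the class of $x$ is $\pm2$. This is impossible for a difference of vertices.

Let $n=5$ or $12$ and $|x^*|<1$. The norm is less than $4$, so $|x|^2$ is a unit. It equals $\varphi^2$ or $2+\sqrt3$, respectively, and in particular $|x^*|>1/2$. The triangle above would thus come from an isosceles triangle in $D$ with base $1$ and apex angle $\pi/5$ or $\pi/6$. Such a triangle is acute and has circumradius $r_p$, so it does not fit in $D$.

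The drawing is therefore plane. The darts $e,\rho e,\rho^2e,\dots$ at a vertex are drawn in counterclockwise order. So $\Phi$ is the usual rule for tracing the boundary of a face. \qed

We record two consequences for $r<r_p$.
\begin{description}
\item{(A)} If all components of $G^*(D)$, or all its faces, have diameter at most $d\ge1$, then every orbit has at most $Kd^2$ darts.
\item{(B)} The outer boundary of a finite component of diameter $d$ is an orbit with at least $d$ darts. It is regular if $C$ contains no vertex of $\G$.
\end{description}

\subsection{Results for $k=4$ and $k=9$}

We treat both cases at once, using Cartesian coordinates $(X,Y)$ and the following data.
\[
\begin{array}{c|c|c|c|c}
n&(X,Y)&(p_1,p_2)&(q_1,q_2)&\kappa_c\\ \hline
5&({\rm Re},{\rm Im})&(\cos\frac\pi5,\ \sin\frac\pi5)&(\cos\frac{2\pi}5,\ \sin\frac{2\pi}5)&\sin\frac\pi5\\[3pt]
10&({\rm Im},{\rm Re})&(\sin\frac{2\pi}5,\ \cos\frac{2\pi}5)&(\sin\frac\pi5,\ -\cos\frac\pi5)&\sin\frac{2\pi}5
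\end{array}
\]
The edges of $\G$ are $(\pm p_1,p_2)$, $(\pm q_1,q_2)$ and a fifth vector. The fifth is $(1,0)$ for $n=5$ and $(0,1)$ for $n=10$. For $n=10$ these vectors lead from class $0$ to class $1$. In both cases $p_1q_1+q_1^2=q_2^2-p_2q_2=\kappa_c^2$, and so
\begin{equation}\label{eq:chords}
\Big(\frac{p_1}2+q_1\Big)^2+\Big(\frac{p_2}2\Big)^2=\Big(\frac{p_1}2\Big)^2+\Big(q_2-\frac{p_2}2\Big)^2=\frac14+\kappa_c^2=r_c^2 .
\end{equation}

We need two standard facts. The first concerns a circle rotation whose rotation number is one of a fixed finite set of quadratic irrationals. Any $K/\delta$ consecutive points of an orbit meet every arc of length $\delta$. Two visits to such an arc are at least $1/(K\delta)$ steps apart.

For the second, let $\Lambda_0$ be the group of translations of $\G$. It is $\Lambda$ for $n=5$ and $(1-\rho)\Lambda$ for $n=10$. For $0<\delta<1$ and all $y,y'\in\C$,
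\begin{equation}\label{eq:dense}
\text{some }\lambda\in\Lambda_0\text{ satisfies }|\lambda-y|<\delta\text{ and }|\lambda^*-y'|<K/\delta .
\end{equation}
Indeed, a lattice in $\C^2$ meets every product of two sufficiently large discs. Multiplication by $1/\varphi$ preserves $\Lambda_0$, shrinks the first disc by $\varphi$ and expands the second by $\varphi$.

\begin{lem}\label{lem:barrier}
If $r=r_c-\delta$ with $\delta>0$, every component of $G^*(D)$ has diameter at most $K/\delta$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:barrier}.} There are no edges if $r\le1/2$. Otherwise put $\kappa=\sqrt{r^2-1/4}$, so that $\kappa_c-\kappa\ge\delta$.

Consider an edge $(\pm p_1,p_2)$ with both ends in $D$. Measured from the centre of $D$, let its midpoint have components $\alpha$ along the edge and $\beta$ across it. From $(|\alpha|+\frac12)^2+\beta^2<r^2$ we get
\[
|\alpha|<\kappa^2-\beta^2\le2\kappa(\kappa-|\beta|).
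\]
In both cases $2\kappa_cp_2\le p_1$. Hence the $Y$-coordinate of the midpoint differs from that of the centre by at most $|\alpha|p_2+|\beta|p_1<\kappa p_1$. So the initial vertices of all these edges have $Y$ in one interval of length $2\kappa p_1$.

Put $\hat Y=Y$ for $n=5$ and $\hat Y=Y-\text{class}$ for $n=10$. The edges $(\pm p_1,p_2)$ increase $\hat Y$ by $\lambda_1$, the edges $(\pm q_1,q_2)$ increase it by $\lambda_2$, and the fifth kind preserves it. Here $(\lambda_1,\lambda_2)$ is $(p_2,q_2)$ for $n=5$ and $(p_2-1,q_2-1)$ for $n=10$. The ratio $\lambda_2/\lambda_1$ is $\varphi$ or $\varphi^2$, and $|\lambda_2|=2\kappa_cp_1$.

On a component we can write $\hat Y=\hat Y_0+a\lambda_1+b\lambda_2$ with unique integers $a,b$. Only the edges $(\pm p_1,p_2)$ change $a$, and they raise it by $1$. By the previous estimate, no edge leads from $a$ to $a+1$ if $\hat Y_0+a\lambda_1$, taken modulo $\lambda_2$, lies in a certain arc of length $2p_1(\kappa_c-\kappa)\ge2p_1\delta$. Any $K/\delta$ consecutive integers include such an $a$. So $a$ varies by at most $K/\delta$ on the component. The same holds for $b$, since $\hat Y$ is bounded.

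The map $*$ commutes with the reflection $X\mapsto-X$. Therefore $Y(x^*)$ is an affine function of $a$, $b$ and the class, and it varies by at most $K/\delta$. Applying this to $G(\rho D)=\rho\,G(D)$ gives the same bound in a second direction. \qed

At the radius where these barriers close, an infinite path appears. The construction follows the idea of \cite[Theorem 2]{H}.

\begin{lem}\label{lem:path}
Let $I=[-\frac{p_1}2-q_1,\frac{p_1}2+q_1)$. Let $x_0$ be a vertex of $\G$, of class $0$ if $n=10$. Let $c$ be a point with $X(x_0-c)\in I$ and $Y(x_0-c)=-p_2/2$. Then the closed disc of radius $r_c$ about $c$ contains a bi-infinite path $\Pi$ of $\G$ through $x_0$. Its drawing $\Pi^*$ stays within distance $K$ of a line $Y={\rm const}$, and it runs from one end of this line to the other.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:path}.} We construct vertices $x_j$ on the two lines $Y(x-c)=\pm p_2/2$, with $u_j=X(x_j-c)\in I$. For $n=10$, those on the line with the minus sign have class $0$ and the others have class $1$.

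If $u_j+p_1\in I$, go to the other line along the edge that increases $X$ by $p_1$. Otherwise follow two edges of type $\pm(\pm q_1,q_2)$, each decreasing $X$ by $q_1$. From the line with the minus sign add $(-q_1,q_2)$ and then subtract $(q_1,q_2)$. From the other line do this in the opposite order. The intermediate vertex satisfies
\[
X(x-c)=u_j-q_1\in[-p_1/2,\,p_1/2),\qquad Y(x-c)=\pm(q_2-p_2/2).
\]
By (\ref{eq:chords}), all the vertices lie on four chords of the closed disc.

The map $u_j\mapsto u_{j+1}$ is the rotation by $p_1$ of a circle of length $p_1+2q_1$. It is invertible, so the path extends backwards. Its rotation number is a quadratic irrational, because $p_1/q_1$ is $\varphi^2$ or $\varphi$. In particular, the $x_j$ are distinct.

Since $u_j$ is bounded, the number of steps of each kind between $x_0$ and $x_j$ is a constant multiple of $j$, up to a bounded error. The map $*$ commutes with the reflections in both axes. Hence $Y(x_j^*)$ takes two values, and $X(x_j^*-x_0^*)=vj+O(1)$ for a constant $v$. Finally $v\neq0$, because the points $x_j^*$ are distinct and uniformly separated. \qed

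\noindent\textbf{Proof of Theorem \ref{thm:1}.}

(a) For $r<r_c$, combine Lemma \ref{lem:barrier}, (A) and Proposition \ref{prop:walk}.

Let $r=r_c+\delta<r_p$, and let $c_0$ be the centre of $D$. Fix $\Pi$ and $c$ as in Lemma \ref{lem:path}. Every translate $\Pi+\lambda$ with $\lambda\in\Lambda_0$ and $|c+\lambda-c_0|<\delta$ lies in $G(D)$. By (\ref{eq:dense}), the drawings of these translates follow parallel lines with gaps of at most $K/\delta$. A face cannot cross any of them, so it lies in a strip of width $K/\delta$. The same argument with $\rho\Pi$ gives a second strip in another direction. Thus all faces have diameter at most $K/\delta$, and we conclude as before.

(b) We may assume that $\delta$ is small. Consider the open disc of radius $r_c-2\delta$ about $c$. A vertex of $\Pi$ can lie outside it only if it is within $K\delta$ of an end of its chord. This happens only when $u_j$ is within $K\delta$ of one of two points of the circle, namely the common end of $I$ and the point $q_1-p_1/2$. Hence some $1/(K\delta)$ consecutive steps of $\Pi$ lie in the smaller disc.

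Choose a disc $D$ of radius $r$ that contains the smaller disc and has no vertex of $\G$ on its boundary. Then $G^*(D)$ has a component of diameter at least $1/(K\delta)$. This component is finite by Lemma \ref{lem:barrier}. Now apply (B) and Proposition \ref{prop:walk}.

(c) Apply Proposition \ref{prop:limit} to the orbits found in (b), with $r_i$ increasing to $r_c$.

(d) Let $n=5$. An initial condition determines the position of the centre $c$ of $D$ relative to a vertex of the initial tile. We place that vertex at $0$. Then $c$ is a local coordinate on the energy curve, and all the tiles visited have vertices in $\Lambda$. A singular solution requires $c$ to lie on one of countably many circles. So it remains to treat $r=r_c$.

Let $\sigma=\varphi^{-3j}$ with $j$ large. Since $\varphi^3=1+2\varphi$, both $\sigma$ and $1/\sigma$ lie in $1+2\Z[\varphi]$. Also $|\sigma^*|=1/\sigma$. We claim that
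\begin{equation}\label{eq:ring}
\text{if }|c|\le\sigma/50,\text{ every face of }G^*(D)\text{ meeting }\{|y|<0.4/\sigma\}\text{ is bounded.}
\end{equation}

Put $\xi=e^{\ii\pi/5}$. The line $Y=(\sigma-1)p_2/2$ contains the dense set $\xi(\sigma-1)/2+\Z[\varphi]$ of vertices. So Lemma \ref{lem:path} gives a path $\Pi$ for the centre $c'=X(c)+\ii\sigma p_2/2$. Since $|{\rm Im}\,\xi^*|=\cos\frac\pi{10}$, the drawing $\Pi^*$ stays within $K$ of a line at distance $\cos(\frac\pi{10})/(2\sigma)$ from $0$.

The disc $D$ is displaced from the disc about $c'$ by $\varepsilon\le(p_2/2+1/50)\sigma<0.314\,\sigma$ in the $Y$-direction. Measured from $c'$, the ends of the four chords carrying $\Pi$ are the points $w/2$, where
\[
w=\pm(\xi^{\pm1}+1/\varphi)\qquad\text{or}\qquad w=\pm\big(\xi^{\mp1}\pm(\xi^2-\xi^{-2})\big).
\]
In every case $w\in\Lambda$ and $|w|^2=4r_c^2=4-\varphi$.

Let $x$ be a vertex of $\Pi$ outside $D$, on a chord of half-length $l$ at distance $h$ from $c'$. Then $x$ is within $(h/l+o(1))\varepsilon$ of an end of that chord. As $l\ge p_1/2$ and $2r_c/p_1<1.91$, for some $w$ we obtain
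\[
|x-c-w/2|\le(r_c/l+o(1))\,\varepsilon\le2\varepsilon .
\]
Thus $v=(2x-w)/\sigma$ is an element of $\Lambda$ with $|v|<1.3$ and $v\equiv w\pmod{2\Lambda}$. It follows that $|v|^2\equiv\varphi\pmod{2\Lambda}$, so $|v|$ is neither $0$ nor $1$. If $v$ is a unit, then $|v|\le1/\varphi$ and $|v^*|\ge\varphi$. Otherwise its norm is at least $4$, and $|v^*|>2/1.3$. In both cases $|v^*|>3/2$, and so $|x^*|\ge0.75/\sigma-K$.

The part of $\Pi^*$ within distance $0.7/\sigma$ of $0$ therefore belongs to $G^*(D)$. Applying this to the centres $\rho^{-i}c$ and rotating back, we obtain ten such paths. They follow the sides of a regular decagon of circumradius $0.5/\sigma$ and inradius greater than $0.47/\sigma$. A curve from $\{|y|<0.4/\sigma\}$ to the circle $|y|=0.6/\sigma$ must cross one of them. This proves (\ref{eq:ring}).

Let $Z$ be the Borel set of centres $c$ for which some dart at the vertex $0$ has an infinite orbit. Translating (\ref{eq:ring}), we see that $Z$ misses the disc of radius $\sigma/50$ about every $\lambda\in\Lambda$ with $|\lambda^*|<0.4/\sigma$. By (\ref{eq:dense}), these points $\lambda$ are $K\sigma$-dense in $\C$. This holds for arbitrarily small $\sigma$, so $Z$ has no Lebesgue density point and is a null set. Its countably many translates by $\Lambda$ are null as well. Outside them and the circles above, the solution is regular and periodic by Proposition \ref{prop:walk}. \qed

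\begin{rem}
The group $GG_N(R)$ of \cite{H} is generated by the rotations through $2\pi/N$ of two discs of radius $R$ with centres at distance $2$. Hold a point fixed, move the discs instead, and scale by $1/2$. The two centres then form an edge of $\G$, and a centre can serve as a pivot exactly when it is within $R/2$ of the point. So the orbits of the group are comparable in size with the components of our graph for the closed disc of radius $R/2$. A finitely generated permutation group with uniformly bounded orbits is finite. Lemmas \ref{lem:barrier} and \ref{lem:path} therefore prove that the critical radii of $GG_{10}$ and $GG_5$ are exactly $\sqrt{4-\varphi}$ and $\sqrt{3+\varphi}$, the values proposed in \cite{H}.
\end{rem}

\subsection{Results for $k=7$ and $k=11$}

Here we locate the threshold only within an interval. This is enough, because the interval lies below $r_p$.

\medskip
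\noindent\textbf{Proof of Theorem \ref{thm:2}.} Let $r_c$ be the supremum of the radii $r$ for which the components of $G(D)$ have bounded size, uniformly over all discs of radius $r$. Clearly $r_c\ge1/2$.

Put $(p_1,p_2)=(\cos\frac{2\pi}n,\sin\frac{2\pi}n)$. Repeat the construction of Lemma \ref{lem:path} with the single edge $(-1,0)$ in place of the two-edge detour, and with an interval $I$ of length $1+p_1$. Since $p_1$ is irrational, this gives an infinite path in a closed disc of radius $\frac12\sqrt{(1+p_1)^2+p_2^2}=\cos\frac\pi n$. Hence $r_c\le\cos\frac\pi n<r_p$. For $r<r_c$ the periods are bounded, by (A) and Proposition \ref{prop:walk}.

Fix $J$. For every $r>r_c$, some disc of radius $r$ contains a simple path with $J$ edges. There are finitely many such paths up to translation. So one of them lies in a closed disc of radius $r_c$.

Now fix $h$. As in the proof of Proposition \ref{prop:limit}, the number of pairs of its vertices that lie on the boundary circle within $2h$ steps of each other is bounded independently of $J$. For large $J$ the path therefore has $h$ consecutive vertices in the open disc. These fit in a disc of any radius $r<r_c$ close enough to $r_c$, and we may choose that disc with no vertex on its boundary. Their component is finite and has diameter at least $\sqrt h/K-1$. By (B) and Proposition \ref{prop:walk}, the largest $m$ tends to infinity as $r$ increases to $r_c$. Proposition \ref{prop:limit} gives the last assertion. \qed

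\section{Stable aperiodic motion for polynomial potentials}\label{sec:poly}

Without rotational symmetry, an infinite component can be confined to a strip for an open set of parameters. We obtain this from three nearly equal periods. The resulting graph is related to the thin discrete planes studied in \cite{BJJP}.

\subsection{A family of curves}

Rescale $\tau$ so that $C$ has radius $5/4$. This multiplies $V$ by a constant. Put $s=n-2$ and $l_1=l_2=l_3=1$. For $4\le j\le s$ put $l_j=3$, except that $l_s=1/20$ when $s$ is even. For a small fixed $\varepsilon>0$, choose complex numbers with $|e_j-l_j|<\varepsilon$ and $|H-4\ii|<\varepsilon$. Glue the opposite sides of the centrally symmetric polygon with consecutive sides
\[
e_1,\dots,e_s,\ H,\ -e_1,\dots,-e_s,\ -H .
\]

The resulting surface has genus $\lfloor(s+1)/2\rfloor$. The half-turn fixes the centre and the midpoints of the sides, which gives $n$ points. If $s$ is odd it also fixes the unique vertex. If $s$ is even it exchanges the two vertices. The quotient is therefore a sphere, on which we choose a coordinate $\eta$ with the vertices at infinity. The differential $(d\tau)^2$ descends to one with $n$ simple poles and no zeros in $\C$. Hence $d\tau=d\eta/\sqrt{W(\eta)}$ for a polynomial $W$ of degree $n$ with simple roots.

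Define
\[
(g_1,g_2,g_3)=\begin{cases}(e_1,e_2,e_3),& s\text{ odd},\\ (e_1+e_s,\ e_2-e_s,\ e_3+e_s),& s\text{ even}.\end{cases}
\]
These are the periods of $d\tau$ over three homologically independent cycles. We require that they are not all parallel. The side vectors are period coordinates, that is, local coordinates on the space of Abelian differentials with zeros of the given orders \cite[Section 3.3]{Zor}. So the polynomials $W$ obtained in this way form a nonempty open set $\mathcal U$.

\begin{prop}\label{prop:strip}
Let $2(E-V)\in\mathcal U$, and suppose that $g_1,g_2,g_3$ are linearly independent over ${\mathbb Q}$. Then the initial data of the regular aperiodic solutions of energy $E$ have positive area on the energy curve.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{prop:strip}.}

\emph{The walk.} Gluing only the sides $\pm H$ gives a cylinder. It unrolls to a nearly horizontal band of width close to $4$. Read from left to right, the lower boundary repeats the sides $e_1,\dots,e_s$ and the upper boundary repeats $e_s,\dots,e_1$. Translates of this band now play the role of tiles. The disc $D$ cannot meet both boundary lines of a band.

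Follow a boundary line from a vertex in $D$ until the first vertex $x'\notin D$. Let $e$ be the side by which we reach $x'$, and let $c$ be the centre of $D$. Then
\[
2\langle x'-c,e\rangle=|x'-c|^2-|x'-e-c|^2+|e|^2>|e|^2 .
\]
We have $|x'-c|<5$, and all later sides have directions within $O(\varepsilon)$ of that of $e$. For small $\varepsilon$ the distance from $c$ therefore increases along the rest of the line. So a boundary line with a vertex in $D$ meets $D$ in a single arc. If no vertex lies on $C$, the circle enters the band at one end of this arc and stays in the band until the other end.

As in Proposition \ref{prop:walk}, the successive crossings are thus governed by the walk $\Phi$. The rotation by $\rho$ is replaced by passage to the next side at the same vertex in counterclockwise order. This passage is $\pm e_j\mapsto\mp e_{j-1}$, with indices modulo $s$. Successive arcs of $C$ lie alternately above and below nearly horizontal chords. Their midpoints are nearly half a turn apart, so the crossing times do not accumulate.

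\emph{The graph is plane.} The sides of length close to $3$ never have both ends in $D$, so the walk does not follow them. Put $L(a)=a_1g_1+a_2g_2+a_3g_3$ for $a\in{\mathbb R}^3$. For odd $s$, the remaining sides lift to the cubic lattice $\Z^3$, with the vertex $a$ situated at $L(a)$. The cyclic order at each vertex is
\begin{equation}\label{eq:hex}
e_1,\ -e_3,\ e_2,\ -e_1,\ e_3,\ -e_2 .
\end{equation}
For even $s$, each vertex is split into two, situated at $L(a)$ and $L(a)+e_s$ and joined by $e_s$. Their cyclic orders are $(e_s,-e_3,e_2,-e_1)$ and $(-e_s,e_3,-e_2,e_1)$. Contracting $e_s$ gives (\ref{eq:hex}) again.

Project $\Z^3$ along $(1,1,1)$ onto the triangular lattice, sending the basis vectors to $1$, $e^{2\pi\ii/3}$ and $e^{4\pi\ii/3}$. For even $s$, split each lattice vertex accordingly. The order (\ref{eq:hex}) becomes the counterclockwise order. Since $|L(1,1,1)|>5/2$, the projection is injective on the subgraph $G(D)$ induced on the vertices in $D$. So $G(D)$ is drawn as a plane graph, and the orbits of $\Phi$ are the boundary walks of its components.

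The set $L^{-1}(c)$ is a line in ${\mathbb R}^3$ that is not parallel to $(1,1,1)$. All the vertices of $G(D)$ are within a bounded distance of this line. The drawing therefore lies in a strip.

\emph{There is an infinite component.} The planes $a_j\in\Z$ and $a_1+a_2+a_3\in\Z$ cut ${\mathbb R}^3$ into tetrahedra and octahedra that meet face to face. The vertices of each cell are connected by edges of $\Z^3$. If a cell contains a point $b\in L^{-1}(c)$, then each of its vertices $a$ satisfies
\[
|L(a)-c|\le\Big|\sum_j(a_j-b_j)\Big|+\sum_j|g_j-1|\le1+3\Big(\frac1{20}+2\varepsilon\Big).
\]
For even $s$ the second half of the vertex is at most $1/20+\varepsilon$ further away. Both bounds are less than $5/4$. Cells that meet have a common vertex. So the cells along the line $L^{-1}(c)$ give an infinite connected subgraph of $G(D)$.

Its component lies in a strip, and therefore has a face containing a half-plane. A closed boundary walk of a connected plane graph is the whole boundary of its face. If this face had compact boundary, it would contain the exterior of a disc, which is impossible for an unbounded component. So $\Phi$ has an infinite orbit.

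\emph{Conclusion.} For almost every $c$, no vertex lies on $C$, and this orbit gives a regular solution. Since $L$ is injective on $\Z^3$, the solution crosses infinitely many different sides in the $\tau$-plane. A periodic solution crosses only finitely many, so this solution is aperiodic.

Its initial point on the energy curve has flat coordinate $c+{\rm const}$, modulo the countable group generated by the side vectors. If the initial points of the aperiodic solutions formed a null set, the corresponding centres $c$ would form a null set too. But they have full measure. \qed

\subsection{Varying the energy}

\noindent\textbf{Proof of Theorem \ref{thm:3}.} Consider the polynomials $V$ that have $n-1$ distinct critical values and satisfy $2(E_0-V)\in\mathcal U$ for some $E_0$. They form a nonempty open set. Fix such a $V$ and a small disc of energies about $E_0$. On this disc the periods $g_j$ are holomorphic functions of $E$.

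Suppose that they are rationally dependent on a set of energies of positive measure. Then one integer relation holds identically. So the period of $d\tau$ over some nonzero cycle $\gamma$ vanishes for all $E$. Continue this identity around a critical value with vanishing cycle $\gamma'$. The Picard--Lefschetz formula gives $(\gamma\circ\gamma')\oint_{\gamma'}d\tau=0$. At the critical value the integral tends to $\pm2\pi/\sqrt{V''(\eta_0)}\ne0$, where $\eta_0$ is the critical point. Thus $\gamma\circ\gamma'=0$. The vanishing cycles span the homology of the curve, so $\gamma=0$, a contradiction.

Proposition \ref{prop:strip} therefore applies to almost every $E$ in the disc. The initial data of the regular aperiodic solutions form a Borel set, and the theorem follows from Fubini's theorem. \qed

\section{Conclusions}\label{sec:concl}

The circular motion on the pentagonal curve is not always periodic. It undergoes a percolation transition at an explicit energy. The periods are bounded at each energy on either side of the transition, and uncountably many nonsingular aperiodic trajectories exist at the transition itself. This refutes (C1) and proves (C3). For an open set of polynomial potentials in each degree $n\ge5$, aperiodic trajectories have positive measure.

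We have not proved (C2) for $\zeta^5$ when $r\ge r_p$. For $r>r_p$ the drawing of the graph has crossings, and our planar arguments do not apply. Theorem \ref{thm:3} shows that a proof would have to use special properties of this potential, and not only the genus of the curve.

We also leave open the existence of aperiodic trajectories for the monomials with $n\ge7$ other than $8$, $10$ and $12$. By Propositions \ref{prop:walk} and \ref{prop:limit}, it would suffice to show that their periods are unbounded on some bounded range of energies.

\end{document}
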